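\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fp{\mathfrak p}
\newcommand\cT{\mathcal T}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\Vect{\operatorname{Vect}}
\newcommand\DT{\operatorname{DT}}
\newcommand\Li{\operatorname{Li}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Analytic stability data and DT invariants]{Analytic stability data and the growth of Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Kontsevich and Soibelman: stability data on the Lie algebra of vector fields on a torus, with arbitrary central charge, are analytic if and only if the automorphism attached to each sector converges.

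We also settle their proposed characterisation of analyticity by exponential bounds. It is true for generic BPS structures, but it fails for the Kronecker quivers with at least two arrows, on the wall. As an application, an exponential bound on numerical or refined Donaldson-Thomas invariants at one point of a connected family gives such a bound at all generic points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the convergence of the formal automorphisms which appear in the wall-crossing formula of Kontsevich and Soibelman \cite{ks}. Convergence is needed whenever these automorphisms serve as jumps in a Riemann-Hilbert problem, and it is usually obtained by assuming that the Donaldson-Thomas invariants grow at most exponentially \cite{bs, bridgeland, gmn}.

We fix a lattice $\Gamma$ with basis $e_1,\ldots,e_n$, write $\|\gamma\|$ for the corresponding $\ell^1$ norm, and set $E=\{\pm e_1,\ldots,\pm e_n\}$. Let $\Vect_\Gamma$ be the $\Gamma$-graded Lie algebra of derivations of $\C[\Gamma]=\bigoplus_\gamma \C x^\gamma$. Stability data $\sigma=(Z,a)$ on $\Vect_\Gamma$ consist of a homomorphism $Z\colon\Gamma\to\C$ and of derivations $a(\gamma)$ of degree $\gamma\neq0$, subject to the support property. Each ray $\ell\subset\C^*$, and each strict sector $V\subset\C^*$ (that is, of angle less than $\pi$), carries a formal automorphism
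\begin{equation}\label{sectors}
A_\ell=\exp\sum_{Z(\gamma)\in\ell}a(\gamma),\qquad A_V=\prod_{\ell\subset V}A_\ell,
\end{equation}
with the product in clockwise order. An automorphism $g$ of this kind acts by
\begin{equation}\label{cocycle}
g(x^\mu)=x^\mu c_\mu(g),\qquad c_\mu(g)=1+\sum_{\gamma\neq0}c_{\mu,\gamma}(g)x^\gamma,
\end{equation}
where $\gamma$ ranges over a strictly convex cone. It is called \emph{analytic} if these series converge, that is, if for some $K$ we have
\begin{equation}\label{analytic}
\|c_{\mu,\gamma}(g)\|\leq K^{\|\gamma\|}\quad\text{for all }\mu\in E,\ \gamma\neq0.
\end{equation}
A family of automorphisms is \emph{uniformly analytic} if one $K$ works for all of them.

Stability data can be presented by finitely many automorphisms attached to overlapping sectors, modulo formal gauge transformations on the overlaps. Kontsevich and Soibelman \cite[Definition 3.4.1]{ksAn} call $\sigma$ analytic if \emph{some} presentation consists of analytic automorphisms (see Section \ref{RecSec}). Their main theorem says that this condition is open and closed in the space of stability data. They also propose two descriptions of it which do not involve a presentation: one through the elements $A_V$, the other through the growth of $a(\gamma)$. We settle both.

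\subsection{Sectors}
The first description is \cite[Conjecture 3.4.4]{ksAn}. It is the equivalence of $(i)$ and $(ii)$ in the following result.

\begin{thm}\label{SectorThm}
For stability data $\sigma$ on $\Vect_\Gamma$, with arbitrary central charge, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $\sigma$ is analytic.
\item[$(ii)$] $A_V$ is analytic for every strict sector $V$.
\item[$(iii)$] The family of all the ray automorphisms $A_\ell$ is uniformly analytic.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{ksAn} the conjecture is proved for rational central charges. For general $Z$ the boundary rays of $V$ cut $\Gamma$ along irrational hyperplanes, and the corresponding monoids need not be finitely generated. Our estimates do not depend on the position of the cut, and this also gives the uniformity in $(iii)$. Open half-planes $V$ are admissible sectors in \cite{ksAn} too. However, an element of the group $G_V$ is supported in a strict subsector of $V$, so this case is contained in $(ii)$.
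\end{rmk}

\subsection{Exponential bounds}
Let $\|a(\gamma)\|$ be the largest norm of the coefficients of the monomials $a(\gamma)(x^\mu)$, $\mu\in E$. The second description, put forward in \cite[Section 1.1]{ksAn}, is that analyticity should be equivalent to a bound
\begin{equation}\label{expBound}
\|a(\gamma)\|\leq K^{\|\gamma\|}.
\end{equation}
A class $\gamma$ is \emph{active} if $a(\gamma)\neq0$. We say that $\sigma$ is of \emph{shear type} if $a(\gamma)(x^{\gamma'})=0$ whenever $\gamma,\gamma'$ are active classes, possibly equal, whose central charges lie on the same ray. For example, this holds if the $a(\gamma)$ preserve the invariant volume form of the torus and $Z$ aligns only proportional classes.

\begin{thm}\label{BoundThm}
Let $\sigma=(Z,a)$ be stability data on $\Vect_\Gamma$.
\begin{enumerate}
\item[$(i)$] If \eqref{expBound} holds for some $K$, then $\sigma$ is analytic.
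\item[$(ii)$] If $\sigma$ is analytic and of shear type, then \eqref{expBound} holds for some $K$.
\item[$(iii)$] If $\sigma$ is analytic, then $\|a(\gamma)\|\leq(2\|\gamma\|)^{K\|\gamma\|}$ for some $K$.
\end{enumerate}
Moreover, for $n\geq2$ and every $Z\neq0$, there are analytic stability data with central charge $Z$ for which $(iii)$ is sharp up to the value of $K$. In particular they violate \eqref{expBound}.
\end{thm}

\begin{rmk}
Part $(i)$ is the easier direction; for BPS structures compare \cite[Appendix B]{bridgeland}. The example in the last statement is an instance of the classical divergence of iterative logarithms \cite{baker, ecalle}. Theorem \ref{KroneckerThm} below shows that divergence also occurs in Donaldson-Thomas theory itself.
\end{rmk}

\subsection{Donaldson-Thomas invariants}
A BPS structure $(\Gamma,Z,\Omega)$ \cite{bridgeland} gives stability data on the Poisson algebra of the twisted torus defined by a skew form $\bra-,-\ket$ on $\Gamma$. Up to sign, their components are the invariants $\DT(\gamma)=\sum_{k|\gamma}\Omega(\gamma/k)/k^2$. The structure is \emph{convergent} if $\sum_\gamma|\Omega(\gamma)|e^{-r|Z(\gamma)|}<\infty$ for some $r>0$. It is \emph{generic} if $\bra\gamma,\gamma'\ket=0$ whenever $\Omega(\gamma),\Omega(\gamma')\neq0$ and $Z(\gamma),Z(\gamma')$ lie on the same ray. A variation of BPS structures is, locally on the base, a continuous family of such stability data.

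\begin{cor}\label{BPSCor}
If a variation of BPS structures over a connected base is convergent at one point, then it is convergent at every point where it is generic.
\end{cor}

The last qualification cannot be removed, even in the simplest examples. Consider the variation attached to the Kronecker quiver with $m\geq1$ arrows, for $Z(e_1),Z(e_2)$ in the upper half-plane \cite[Section 2.9]{bridgeland}. It is finite on one side of the wall where $Z(e_1)$ and $Z(e_2)$ are aligned. By Corollary \ref{BPSCor} it is convergent on both sides. On the wall, the $\DT(\gamma)$ are the Joyce-Song invariants for the trivial stability condition \cite{js}.

\begin{thm}\label{KroneckerThm}
On the wall, the BPS structure of the $m$-Kronecker quiver is convergent if and only if $m=1$. Thus for $m\geq2$ the invariants $\DT(\gamma)$ satisfy no exponential bound, although the stability data are analytic.
\end{thm}

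Our proofs apply equally to quantum tori, and so to refined invariants. With the conventions of \cite[Section 1.3]{bdlp}, we set $[s]=(y^s-y^{-s})/(y-y^{-1})$ and work in the algebra over $\C(y)$ with product $x^\gamma x^\mu=(-y)^{\bra\gamma,\mu\ket}x^{\gamma+\mu}$. Refined invariants $\Omega(\gamma;y)$ correspond to the stability data
\begin{equation}\label{refined}
a(\gamma)=\frac{\bar\Omega(\gamma;y)}{y^{-1}-y}\,x^\gamma,\qquad
\bar\Omega(\gamma;y)=\sum_{k|\gamma}\frac{\Omega(\gamma/k;y^k)}{k\,[k]},
\end{equation}
for the commutator bracket. Genericity is defined as before.

\begin{thm}\label{RefinedThm}
Consider a continuous family of stability data \eqref{refined} over a connected base, and two points $p,p'$ at which the $\Omega(\gamma;y)$ are Laurent polynomials. Suppose that the absolute values of the coefficients of $\Omega_p(\gamma;y)$ have sum at most $K^{\|\gamma\|}$, and that $p'$ is generic. Then there is $K'$ such that every coefficient of $\Omega_{p'}(\gamma;y)$ has absolute value at most $K'^{\|\gamma\|}$.
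\end{thm}

No positivity is assumed here, so this does not follow from the numerical statement.

\subsection{Outline of the proofs}
The main step is Proposition \ref{FactorProp}, which controls the two factors of an automorphism cut along an arbitrary hyperplane. The factors satisfy a recursion. Its solution is a sum over rooted trees, in which a tree contributes only if the total charge of each branch lies on a prescribed side of the hyperplane. Forgetting this condition gives a convergent majorant, which is the same for all hyperplanes. The same series bounds ordered products and exponentials. We deduce Theorems \ref{SectorThm} and \ref{BoundThm} in Sections \ref{ProofSec} and \ref{LogSec}, and the results on families in Section \ref{WallSec}.

Theorem \ref{KroneckerThm} is proved in Section \ref{KronSec} by a different argument, in the spirit of Poincar\'e's use of resonances to exclude first integrals. Convergence would embed an explicit birational map in a holomorphic flow near the origin. Resonant level curves of the Hamiltonian would then be algebraic curves of periodic points, and we rule these out by studying their poles.

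\begin{rmk}
Our recursion is a nonlinear form of Atkinson's \cite{atkinson}, which is familiar from the Birkhoff decomposition of formal diffeomorphisms \cite{ck}. In that setting the ring of coefficients is split, rather than the set of exponents, and the preservation of analyticity was studied by Menous \cite{menous}. Sums over rooted trees were used for the Riemann-Hilbert problems of Donaldson-Thomas theory in \cite{gmn, fgs}, and estimated in \cite{bs}, where exponential growth is a hypothesis.
\end{rmk}

\section{Recollections on stability data}\label{RecSec}

In this Section $\fg=\bigoplus_\gamma\fg_\gamma$ is any $\Gamma$-graded Lie algebra over $\Q$. We follow \cite[Sections 2.1--2.5]{ksAn}.

By a \emph{cone} we mean a closed convex cone $C\subset\Gamma\otimes\R$ containing no line. We set $C_\Z=C\cap\Gamma\setminus\{0\}$ and $G_C=\exp\prod_{\gamma\in C_\Z}\fg_\gamma$. An element $g\in G_C$ is \emph{supported} in a set $P\subset \Gamma$ if the nonzero components of $\log g$ have degrees in $P$. It is supported in a sector $V$ if this holds for $P=Z^{-1}(V)$. If $C_\Z=P_1\sqcup P_2$, with both parts closed under addition, then each $g\in G_C$ is uniquely a product $g_1g_2$ with $g_i$ supported in $P_i$.

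Stability data on $\fg$ are pairs $(Z,a)$, with $a(\gamma)\in\fg_\gamma$, such that $\|\gamma\|\leq\kappa|Z(\gamma)|$ for some $\kappa$ and all active $\gamma$. For a strict sector $V$, the active classes in $Z^{-1}(V)$ then lie in a cone $C$ with $Z(C\setminus0)\subset\overline V$, the closure being taken in $\C^*$. So \eqref{sectors} defines $A_V\in G_C$. Sectors may contain either, both or none of their boundary rays, and a ray counts as a sector.

For an open sector $V$ of angle at most $\pi$, let $G_V$ be the union of the groups $G_C$ with $Z(C\setminus0)\subset V$. We measure phases clockwise and lift them to $\R$. An \emph{open cyclic cover} is a sequence of such sectors $V_i=(\theta_i^-,\theta_i^+)$, with $\theta^\pm_{i+N}=\theta_i^\pm+2\pi$ and
\[
\theta_i^-\leq\theta_{i+1}^-<\theta_i^+\leq\theta_{i+1}^+.
\]
A \emph{subordinate partition} consists of consecutive, possibly empty, sectors $W_i=(m_i,m_{i+1}]$ with $m_{i+N}=m_i+2\pi$ and $[m_i,m_{i+1}]\subset V_i$. We use the following two facts.

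\begin{enumerate}
\item[(A)] \cite[Section 2.3]{ksAn}. Stability data with central charge $Z$ are in bijection with tuples $(g_i)\in\prod_{i\in\Z/N}G_{V_i}$, modulo the transformations
\begin{equation}\label{gauge}
g_i\mapsto h_{i-1}^{-1}g_ih_i,\qquad h_i\in G_{V_i\cap V_{i+1}}.
\end{equation}
The tuples corresponding to $\sigma$ are its \emph{representatives}. For a subordinate partition, $(A_{W_i})$ is the unique representative whose $i$-th entry is supported in $W_i$ for all $i$.
\item[(B)] \cite[Section 2.5]{ksAn}. Let $(g_i)$ represent $\sigma$. The same tuple represents stability data for each central charge $Z'$ close to $Z$, and these form a neighbourhood of $\sigma$ in the topology of \cite[Section 2.3]{ks}.
\end{enumerate}

Stability data on $\Vect_\Gamma$ are \emph{analytic} if, for some open cyclic cover, they have a representative with analytic entries.

\begin{lem}\label{SweepLem}
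Any representative of $\sigma$ can be brought to the form $(A_{W_i})$, for some subordinate partition, by finitely many moves of the following kind: factor one entry as $g_i=g'g''$ by cutting along a ray, and replace $(g_i,g_{i+1})$ with $(g',g''g_{i+1})$.
\end{lem}
\begin{proof}
Set $m_i=\theta_i^-+\varepsilon$, with $\varepsilon>0$ so small that $m_{i+1}<\theta_i^+$ and $g_i$ is supported in $(m_i,\theta_i^+)$ for all $i$. The move at $i$ cuts along $m_{i+1}$, so that $g'$ is supported in $W_i=(m_i,m_{i+1}]$ and $g''$ in $(m_{i+1},\theta_i^+)$. Then $g''\in G_{V_i\cap V_{i+1}}$, so the move has the form \eqref{gauge}. It preserves our condition on supports.

Perform the moves at $i=1,\ldots,N$. Afterwards the entries $g_2,\ldots,g_N$ are supported in $W_2,\ldots,W_N$. The entry $g_{N+1}$ is the product of an element supported in phases less than $\theta_N^+$ and of an element supported in $W_{N+1}$. Continue with $i=N+1,\ldots,2N-1$. By induction, each of the new factors $g''$ is supported in phases less than $\theta_N^+$. Since $m_{2N}>\theta_N^+$, the last one is trivial. Now all entries are supported in their sectors $W_i$, and we conclude by (A).
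\end{proof}

\begin{lem}\label{CommonLem}
Each $\sigma$ has a neighbourhood in which every $\sigma'$ has two representatives in common with $\sigma$: one with entries of the form $A_W(\sigma)$, and one with entries of the form $A_W(\sigma')$, for strict sectors $W$.
\end{lem}
\begin{proof}
Divide $\C^*$ into eight half-open sectors $W_i$ of angle $\pi/4$, with bisectors $b_i$. Let $V_i$ be a slight open enlargement of $\overline{W_i\cup W_{i+1}}$. The elements $g_i=A_{W_i}(\sigma)$ represent $\sigma$, and $g_i\in G_{C_i}$ with $Z(C_i\setminus0)\subset\overline{W_i}$. For $Z'$ close to $Z$, the set $Z'(C_i\setminus0)$ lies in $V_{i-1}\cap V_i$, and strictly between $b_{i-1}$ and $b_{i+1}$. By (B), the data $\sigma'$ represented by $(g_i)$ for these $Z'$ form a neighbourhood of $\sigma$.

Factor $g_i=g_i^-g_i^+$ in $G_{C_i}$, according to whether the $Z'$-phase is at most $b_i$ or greater than $b_i$. Set
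\[
\tilde g_i=g_i^+g_{i+1}^-=(g_i^-)^{-1}g_i\,g_{i+1}^-.
\]
We have $g_{i+1}^-\in G_{V_i\cap V_{i+1}}$ for both central charges, so $(\tilde g_i)$ represents both $\sigma$ and $\sigma'$. With respect to $Z'$ the element $\tilde g_i$ is supported in $(b_i,b_{i+1}]$. Hence $\tilde g_i=A_{(b_i,b_{i+1}]}(\sigma')$ by (A).
\end{proof}

\section{Tree majorants}\label{TreeSec}

We treat classical and quantum tori together. Let $R$ be a commutative unital complex Banach algebra, let $q\in R$ be a unit with $\|q\|=\|q^{-1}\|=1$, and let $\bra-,-\ket$ be an integral skew form on $\Gamma$. Write $R_q[\Gamma]$ for the $R$-algebra with basis $x^\gamma$ and product
\[
x^\gamma x^\mu=q^{\bra\gamma,\mu\ket}x^{\gamma+\mu}.
\]
From now on $\fg$ is its graded Lie algebra of $R$-linear derivations. The case $R=\C$, $q=1$ gives $\Vect_\Gamma$. The groups $G_C$ act on the completion of $R_q[\Gamma]$ along $C$ as in \eqref{cocycle}. Analyticity and shear type are defined as in the Introduction. \emph{We will prove Theorem \ref{SectorThm} and Theorem \ref{BoundThm} $(i)$--$(iii)$ in this generality.}

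Fix a cone $C$ and a homomorphism $h\colon\Gamma\to\Z$ with $h(\gamma)\geq\|\gamma\|$ on $C$. For a series $f=\sum_{\gamma\in C\cap\Gamma}f_\gamma x^\gamma$ and for $g\in G_C$ we set
\[
|f|=\sum_\gamma\|f_\gamma\|\,t^{h(\gamma)}\in\R_{\geq0}[\![t]\!],\qquad
U_g=\sum_{\mu\in E}|c_\mu(g)-1|\in t\,\R_{\geq0}[\![t]\!].
\]
We write $\ll$ for the coefficientwise order. Multiplication by $q^{\pm1}$ is an isometry of $R$. So $|f_1f_2|\ll|f_1||f_2|$, and $|f|$ is unchanged if $f$ is conjugated by a monomial.

The function $h$ is bounded by a multiple of the norm, and the number of $\gamma\in C\cap\Gamma$ with $h(\gamma)=k$ grows at most polynomially in $k$. Therefore a family in $G_C$ is uniformly analytic if and only if the series $U_g$ have a common majorant with positive radius of convergence.

\begin{lem}\label{SubstLem}
If $U_g\ll W$, then for $\mu\in E$ we have
\[
|c_\mu(g)\,g(f)|\ll(1+W)\,|f|\big(t(1+W)\big).
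\]
\end{lem}
\begin{proof}
Up to a power of $q$, the monomial $x^\gamma$ is a product of $\|\gamma\|$ monomials $x^\nu$ with $\nu\in E$. Apply $g$ and move these monomials to the left. This gives
\begin{equation}\label{monomial}
c_\mu(g)\,g(x^\gamma)=x^\gamma\prod_{j=0}^{\|\gamma\|}\tilde c_j,
\end{equation}
where each $\tilde c_j$ is the conjugate of some $c_\nu(g)$, $\nu\in E$, by a monomial. Now use $|\tilde c_j-1|\ll W$ and $\|\gamma\|\leq h(\gamma)$, and sum over $\gamma$.
\end{proof}

\begin{definition}
For $U\in t\,\R_{\geq0}[\![t]\!]$, the \emph{tree series} $\cT U$ is the unique solution $W\in t\,\R_{\geq0}[\![t]\!]$ of
\begin{equation}\label{tree}
W=(1+W)\,U\big(t(1+W)\big).
\end{equation}
\end{definition}

The coefficient of $t^k$ on the right of \eqref{tree} is a polynomial, with nonnegative coefficients, in the coefficients of $U$ and in those of $W$ of degree less than $k$. So $\cT U$ is well defined.

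\begin{lem}\label{TreeLem}
The operator $\cT$ is monotone, and $U\ll\cT U$. Moreover:
\begin{enumerate}
\item[$(i)$] if $S\in t\,\R_{\geq0}[\![t]\!]$ satisfies $S\ll(1+S)\,U(t(1+S))$, then $S\ll\cT U$;
\item[$(ii)$] if $r>0$ and $U(2r)\leq\frac12$, then $(\cT U)(r)\leq1$. In particular $\cT$ preserves convergence.
\end{enumerate}
\end{lem}
\begin{proof}
Everything except $(ii)$ follows by induction on the degree. For $(ii)$, set $W_0=0$ and $W_{j+1}=(1+W_j)\,U(t(1+W_j))$. These series increase coefficientwise to $\cT U$. If $W_j(r)\leq1$, then $W_{j+1}(r)\leq2U(2r)\leq1$.
\end{proof}

The next result is our main estimate. Its right hand sides do not involve the partition.

\begin{prop}\label{FactorProp}
Let $C_\Z=P_1\sqcup P_2$, with both parts closed under addition, and let $g=g_1g_2$ be the corresponding factorisation of $g\in G_C$. Then
\[
U_{g_1^{-1}}+U_{g_2}\ll\cT U_g,\qquad U_{g_1}\ll\cT^2U_g.
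\]
\end{prop}
\begin{proof}
Put $k=g_1^{-1}$. Evaluating $g_2=kg$ on $x^\mu$ gives $c_\mu(g_2)=c_\mu(k)\,k(c_\mu(g))$, that is,
\begin{equation}\label{recursion}
\big(c_\mu(g_2)-1\big)-\big(c_\mu(k)-1\big)=c_\mu(k)\,k\big(c_\mu(g)-1\big).
\end{equation}
The first bracket on the left involves only exponents in $P_2$, and the second only exponents in $P_1$. So there is no cancellation between them, and applying $|\cdot|$ to the left hand side gives $|c_\mu(g_2)-1|+|c_\mu(k)-1|$. Let $S=U_k+U_{g_2}$. Summing over $\mu\in E$ and using Lemma \ref{SubstLem} for $k$, we obtain
\[
S\ll(1+S)\,U_g\big(t(1+S)\big).
\]
The first claim follows from Lemma \ref{TreeLem} $(i)$. For $P_2=\emptyset$ it says that $U_{g^{-1}}\ll\cT U_g$ for all $g\in G_C$. Applying this to $k$ gives the second claim.
\end{proof}

\begin{rmk}
Projecting \eqref{recursion} to $P_1$ and iterating expresses $c_\mu(k)$ as a sum over plane rooted trees, with vertices decorated by the terms of the series $c_\nu(g)-1$. Each branch is required to have total charge in $P_1$. The series $\cT U_g$ bounds the same sum without this requirement.
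\end{rmk}

\begin{prop}\label{ProductProp}
If $g_1,\ldots,g_r\in G_C$ and $\sum_jU_{g_j}\ll U$, then $U_{g_1\cdots g_r}\ll\cT U$.
\end{prop}
\begin{proof}
Let $p_j=g_1\cdots g_j$, $p_0=1$, and $W=\cT U$. As above,
\[
c_\mu(p_j)-c_\mu(p_{j-1})=c_\mu(p_{j-1})\,p_{j-1}\big(c_\mu(g_j)-1\big).
\]
Suppose that $U_{p_j}\ll W$ for $j<i$. Summing over $j\leq i$ and $\mu\in E$, Lemma \ref{SubstLem} gives $U_{p_i}\ll(1+W)\,U(t(1+W))=W$.
\end{proof}

For $D\in\prod_{\gamma\in C_\Z}\fg_\gamma$ we write $D(x^\mu)=x^\mu d_\mu$ and $U_D=\sum_{\mu\in E}|d_\mu|$.

\begin{prop}\label{ExpProp}
We have $U_{\exp D}\ll\cT U_D$.
\end{prop}
\begin{proof}
For $g_s=\exp(sD)$ we have, coefficient by coefficient,
\[
c_\mu(g_s)-1=\int_0^s c_\mu(g_\tau)\,g_\tau(d_\mu)\,d\tau.
\]
Let $S$ be the coefficientwise maximum of $U_{g_s}$ over $s\in[0,1]$. Lemma \ref{SubstLem} gives $S\ll(1+S)\,U_D(t(1+S))$, and Lemma \ref{TreeLem} $(i)$ applies.
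\end{proof}

\section{Proof of Theorem \ref{SectorThm}}\label{ProofSec}

Condition \eqref{analytic} does not refer to a cone. So, by Propositions \ref{FactorProp} and \ref{ProductProp}, the moves of Lemma \ref{SweepLem} take analytic representatives to analytic representatives.

\begin{proof}[Proof of Theorem \ref{SectorThm}]
$(i)\Rightarrow(iii)$. By the observation just made, there is a finite partition of $\C^*$ into strict sectors $W$ with $A_W$ analytic. Fix one of them, and a cone $C$ with $A_W\in G_C$ and $Z(C\setminus 0)\subset\overline W$. For a ray $\ell\subset W$ we have $A_W=A_-A_\ell A_+$, where $A_-$ and $A_+$ collect the rays before and after $\ell$. Proposition \ref{FactorProp}, applied first to $A_W=A_-\cdot(A_\ell A_+)$ and then to $A_\ell\cdot A_+$, gives
\[
U_{A_\ell A_+}\ll\cT U_{A_W},\qquad U_{A_\ell}\ll\cT^3U_{A_W}.
\]
The last series is convergent and independent of $\ell\subset W$. There are finitely many sectors $W$, so $(iii)$ holds.

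$(iii)\Rightarrow(ii)$. Let $V$ be a strict sector, and let $C$ be a cone containing the active classes in $Z^{-1}(V)$. A monomial $x^\gamma$ can occur in $c_\mu(A_\ell)-1$ only if $Z(\gamma)\in\ell$. Hence
\begin{equation}\label{raySum}
\sum_{\ell\subset V}U_{A_\ell}\ll U:=2n\sum_{\gamma\in C_\Z}K^{\|\gamma\|}t^{h(\gamma)},
\end{equation}
and $U$ is convergent. Up to any given $h$-degree, $A_V$ agrees with a finite subproduct of \eqref{sectors}. So $U_{A_V}\ll\cT U$ by Proposition \ref{ProductProp}.

$(ii)\Rightarrow(i)$. The representative $(A_{W_i})$ in (A) has analytic entries.
\end{proof}

\section{Logarithms}\label{LogSec}

Unlike the operations in Section \ref{TreeSec}, the logarithm does not preserve analyticity. We first bound the loss.

\begin{lem}\label{LogLem}
Let $g=\exp D\in G_C$, and suppose that $U_g\ll Kt/(1-Kt)$. Then for $\mu\in E$ and $k\geq1$ the coefficient of $t^k$ in $|d_\mu|$ is at most $(Kk)^k$.
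\end{lem}
\begin{proof}
Set $M(t)=t/(1-Kt)$ and $\Delta F=F\circ M-F$. The operator $\Delta$ is linear and preserves series with nonnegative coefficients. Write $(g-1)(x^\mu f)=x^\mu f'$, so that $f'=c_\mu(g)g(f)-f$. Subtracting $x^\gamma$ from both sides of \eqref{monomial}, we find $t|f'|\ll\Delta(t|f|)$. Since $D=\sum_{j\geq1}(-1)^{j-1}(g-1)^j/j$, it follows that
\[
t|d_\mu|\ll\sum_{j\geq1}\Delta^jt.
\]
The $i$-th iterate of $M$ is $t/(1-iKt)$. So the coefficient of $t^{k+1}$ in $\Delta^jt$ is
\[
K^k\sum_{i=0}^j(-1)^{j-i}\binom ji i^k.
\]
The sum counts the surjections $\{1,\ldots,k\}\to\{1,\ldots,j\}$. As $j$ varies, there are at most $k^k$ of these in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BoundThm}]
Cover $\C^*$ by finitely many strict sectors. It is enough to consider the rays $\ell$ in one of them, so we may fix $C$ and $h$. Let $D_\ell=\log A_\ell$.

$(i)$ By \eqref{expBound}, the series $U_{D_\ell}$ have a common convergent majorant. By Proposition \ref{ExpProp}, so do the $U_{A_\ell}$. Now apply Theorem \ref{SectorThm}.

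$(ii)$ By Theorem \ref{SectorThm}, we have $U_{A_\ell}\ll U$ with $U$ as in \eqref{raySum}. Write $D_\ell(x^\mu)=x^\mu d_\mu$. The series $d_\mu$ involves only monomials $x^\gamma$ with $\gamma$ active and $Z(\gamma)\in\ell$. Since $\sigma$ is of shear type, $D_\ell(d_\mu)=0$. Hence $D_\ell^j(x^\mu)=x^\mu d_\mu^j$ and $c_\mu(A_\ell)=\exp d_\mu$. It follows that $|d_\mu|\ll-\log(1-U)$. This is a convergent series independent of $\ell$, so \eqref{expBound} holds.

$(iii)$ Choose $K\geq1$ with $U\ll Kt/(1-Kt)$. Lemma \ref{LogLem} gives $\|a(\gamma)\|\leq(Kh(\gamma))^{h(\gamma)}$, and $h(\gamma)$ is bounded by a multiple of $\|\gamma\|$.

For the last statement we may assume that $Z(e_1)\neq0$. Put $u=x^{e_1}$, $v=x^{e_2}$ and $\delta=u^2\partial_u$, so that $\delta^ku=k!\,u^{k+1}$. With $B_k$ the Bernoulli numbers, let
\[
D=\delta+\varphi(u)\,v\partial_v,\qquad
\varphi=\frac{\delta}{e^\delta-1}\,u=\sum_{k\geq0}B_ku^{k+1}.
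\]
The homogeneous components of $D$ have degrees in $\Z_{>0}e_1$. They define stability data with a single active ray $\ell$. We have
\[
A_\ell(u)=\frac u{1-u},\qquad A_\ell(v)=v\exp\Big(\frac{e^\delta-1}{\delta}\,\varphi\Big)=ve^u,
\]
and the other coordinates are fixed. So these data are analytic. On the other hand, $\|a((2k+1)e_1)\|=|B_{2k}|\geq2\,(2k)!/(2\pi)^{2k}$ for $k\geq1$.
\end{proof}

\section{Application to wall-crossing}\label{WallSec}

We use the doubled lattice $\widehat\Gamma=\Gamma\oplus\Gamma^\vee$, which carries a nondegenerate skew form extending that of $\Gamma$ \cite[Section 2.8]{bridgeland}. Central charges are extended by zero. In this Section $\fg$ and $E$ refer to $\widehat\Gamma$. Thus for each $\gamma\neq0$ there is $\mu\in E$ with $\bra\gamma,\mu\ket\neq0$, and all the integers $\bra\gamma,\mu\ket$, $\mu\in E$, are $O(\|\gamma\|)$.

For vector fields, the following is the main theorem of \cite{ksAn}. We need it for quantum tori as well.

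\begin{prop}\label{ConstantProp}
Let $\fp$ be a $\Gamma$-graded Lie algebra with a graded homomorphism $\fp\to\fg$. The stability data on $\fp$ whose image in $\fg$ is analytic form an open and closed set.
\end{prop}
\begin{proof}
Let $\sigma'$ lie in the neighbourhood of $\sigma$ given by Lemma \ref{CommonLem}. Suppose that one of the two has analytic image. By Theorem \ref{SectorThm}, the images of its elements $A_W$ are analytic. By Lemma \ref{CommonLem}, some of these form a representative for the image of the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BPSCor}]
Take $R=\C$ and $q=-1$. Let $\fp=\C_{-1}[\Gamma]$, with the bracket $\{x^\gamma,x^\mu\}=\bra\gamma,\mu\ket x^\gamma x^\mu$. It maps to $\fg$ by $f\mapsto\{f,-\}$. By the support property and M\"obius inversion, a BPS structure is convergent if and only if $|\DT(\gamma)|\leq K^{\|\gamma\|}$ for some $K$. By nondegeneracy, this is equivalent to \eqref{expBound} for its image in $\fg$.

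So the image is analytic at one point, by Theorem \ref{BoundThm} $(i)$. Analyticity does not depend on the basis of the lattice, and by Proposition \ref{ConstantProp} it holds at all points. At a generic point the image is of shear type, and Theorem \ref{BoundThm} $(ii)$ gives convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RefinedThm}]
Let $R$ be the Wiener algebra of series $\sum_{j\in\Z}r_jy^j$, with norm $\sum_j|r_j|$, and let $q=-y$. Let $\fp$ be the graded Lie subalgebra of $\C(y)_q[\Gamma]$ consisting of the elements whose adjoint action preserves $\C[y^{\pm1}]_q[\widehat\Gamma]$. This action defines a homomorphism $\fp\to\fg$.

For $\mu\in E$ set
\[
F_\mu(\gamma;y)=[\bra\gamma,\mu\ket]\,\Omega(\gamma;y),\qquad
\bar F_\mu(\gamma;y)=[\bra\gamma,\mu\ket]\,\bar\Omega(\gamma;y).
\]
The commutator of $a(\gamma)$ with $x^\mu$ is $\pm\bar F_\mu(\gamma;y)\,x^{\gamma+\mu}$. Since $[ks]/[k]$ is obtained from $[s]$ by the substitution $y\mapsto y^k$, we have
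\begin{equation}\label{Moebius}
\bar F_\mu(\gamma;y)=\sum_{k|\gamma}\frac1kF_\mu(\gamma/k;y^k),\qquad
F_\mu(\gamma;y)=\sum_{k|\gamma}\frac{\epsilon_k}k\bar F_\mu(\gamma/k;y^k),
\end{equation}
where $\epsilon_k$ is the M\"obius function. The first identity shows that the data at $p$ take values in $\fp$, and that their image in $\fg$ satisfies \eqref{expBound}.

By Lemmas \ref{SweepLem} and \ref{CommonLem}, taking values in a graded subalgebra is an open and closed condition on stability data. So the whole family takes values in $\fp$, as do the representatives in Lemma \ref{CommonLem}. By Theorem \ref{BoundThm} $(i)$ and Proposition \ref{ConstantProp}, its image in $\fg$ is everywhere analytic. At $p'$ the image is of shear type. Theorem \ref{BoundThm} $(ii)$ and the second identity in \eqref{Moebius} now give $\|F_\mu(\gamma;y)\|\leq K_1^{\|\gamma\|}$ at $p'$, for some $K_1$.

Choose $\mu\in E$ with $s=\bra\gamma,\mu\ket>0$. Then
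\[
(y^s-y^{-s})\,\Omega_{p'}(\gamma;y)=(y-y^{-1})\,F_\mu(\gamma;y).
\]
By telescoping, each coefficient of the Laurent polynomial $\Omega_{p'}(\gamma;y)$ is a sum of coefficients of the right hand side, taken in distinct degrees. Its absolute value is therefore at most $2K_1^{\|\gamma\|}$.
\end{proof}

\section{Kronecker quivers on the wall}\label{KronSec}

Let $\Gamma=\Z^2$, with $\bra e_1,e_2\ket=-m$. On the twisted torus we use the coordinates $u=-x^{e_1}$, $v=-x^{e_2}$, so that $\{u,v\}=-m\,uv$. Put $L(z)=-\Li_2(-z)$, which satisfies $zL'(z)=\log(1+z)$.

In the finite chamber there are two active rays in the upper half-plane. Their automorphisms $\exp\{L(v),-\}$ and $\exp\{L(u),-\}$ are the pullbacks by
\[
f_1(u,v)=\big(u(1+v)^m,v\big),\qquad f_2(u,v)=\big(u,v(1+u)^{-m}\big).
\]
On the wall there is a single such ray, with Hamiltonian
\[
H=-\sum_{\gamma\in\Z_{\geq0}^2\setminus0}\DT(\gamma)\,x^\gamma\in\C[\![u,v]\!].
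\]
The wall-crossing formula says that $\exp\{H,-\}$ is the pullback by the composite of $f_1$ and $f_2$ \cite[Sections 2.9 and 3.3]{bridgeland}. In particular it is analytic, and so is the automorphism of the opposite ray, by symmetry. The BPS structure is convergent if and only if $H$ converges near the origin.

The two orders of composition are conjugate by the Poisson biholomorphic germ $f_1$, so the order is irrelevant to convergence. We take
\[
\exp\{H,-\}=f^*,\qquad f=f_2\circ f_1.
\]
The Baker-Campbell-Hausdorff formula gives $H(u,0)=L(u)$.

\begin{lem}\label{ResonanceLem}
Suppose that $H$ converges. Then there are a smooth connected projective curve, an integer $k\geq1$, and nonzero rational functions $u_j,v_j$ on the curve, $j\in\Z/k$, such that $v_0$ is not constant, none of the $1+u_j$, $1+v_j$ is zero, and
\begin{equation}\label{orbit}
u_{j+1}=u_j(1+v_j)^m,\qquad v_{j+1}=v_j(1+u_{j+1})^{-m}.
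\end{equation}
\end{lem}
\begin{proof}
The vector field
\[
X=\{H,-\}=m\,uv\,(\partial_vH\,\partial_u-\partial_uH\,\partial_v)
\]
is holomorphic near the origin and vanishes there to second order. Its time one flow is defined near the origin and has the same Taylor series as $f$, so it equals $f$.

Take $k$ large, and let $p=(\xi,0)$ with $\xi=e^{2\pi{\rm i}/(mk)}-1$. Since $\partial_uH(p)=L'(\xi)\neq0$, the level set of $H$ through $p$ is locally a smooth curve $\Sigma$ with coordinate $v$. The field $X$ is tangent to $\Sigma$, and
\[
X|_\Sigma=\Big(-\frac{2\pi{\rm i}}k+O(v)\Big)v\partial_v.
\]
A holomorphic vector field in one variable with a simple zero is linearisable. So, after shrinking $\Sigma$, the map $f|_\Sigma$ is conjugate to a rotation of a disc of order $k$. Thus $f^k$ fixes $\Sigma$ pointwise.

The rational map $f^k$ is regular at $p$. It is not the identity, because its normal derivative along the line $v=0$ is $(1+u)^{-mk}$. Hence the Zariski closure of $\Sigma$ is an irreducible algebraic curve. On its smooth projective model take $u_j=u\circ f^j$ and $v_j=v\circ f^j$. These functions are $k$-periodic in $j$ and satisfy \eqref{orbit}. Each $v_j$ is a local coordinate on $\Sigma$ vanishing at $p$, and $u_j(p)=\xi\neq0,-1$. This gives the remaining claims.
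\end{proof}

\begin{lem}\label{PoleLem}
For $m\geq2$ there are no functions as in Lemma \ref{ResonanceLem}.
\end{lem}
\begin{proof}
Let $\nu$ be the order of vanishing at a pole of $v_0$, and set $\alpha_j=\nu(u_j)$, $\beta_j=\nu(v_j)$. By \eqref{orbit},
\[
\alpha_{j+1}=\alpha_j+m\,\nu(1+v_j),\qquad\beta_{j+1}=\beta_j-m\,\nu(1+u_{j+1}).
\]
We have $\beta_0<0$. If all the $\beta_j$ were negative, the periodic sequence $\alpha_j$ would be strictly decreasing. So there is $j$ with $\beta_{j-1}\geq0>\beta_j$. This forces $\nu(1+u_j)>0$, hence $\alpha_j=0$. It follows that
\[
\alpha_{j+1}=m\beta_j<0,\qquad\beta_{j+1}=(1-m^2)\beta_j>0.
\]
But whenever $\alpha_i<0<\beta_i$, we have $\alpha_{i+1}=\alpha_i$ and $\beta_{i+1}=\beta_i-m\alpha_i>\beta_i$. So $\beta_i$ is strictly increasing for $i\geq j+1$, which contradicts periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KroneckerThm}]
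For $m\geq2$, the series $H$ diverges by Lemmas \ref{ResonanceLem} and \ref{PoleLem}.

For $m=1$ we claim that $H=L(w)$, where $w=u+v+uv$. One checks that $w\circ f=w$. The Hamiltonian flow of $L(w)$ also preserves $w$, and along it
\[
\dot u=\frac{\log(1+w)}{w}\,u(w-u).
\]
The solution of this logistic equation at time one is $u(1+w)/(1+u)=u(1+v)$. Since $u,w$ are coordinates near the origin, the time one flow equals $f$. This proves the claim, and $L(w)$ converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atkinson} F.~V. Atkinson, \emph{Some aspects of Baxter's functional equation}, J. Math. Anal. Appl. \textbf{7} (1963).

\bibitem{baker} I.~N. Baker, \emph{Fractional iteration near a fixpoint of multiplier $1$}, J. Austral. Math. Soc. \textbf{4} (1964).

\bibitem{bs} A. Barbieri and J. Stoppa, \emph{Frobenius type and CV-structures for Donaldson-Thomas theory and a convergence property}, Comm. Anal. Geom. \textbf{27} (2019).

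\bibitem{bdlp} P. Bousseau, P. Descombes, B. Le Floch and B. Pioline, \emph{BPS dendroscopy on local $\mathbb P^2$}, Comm. Math. Phys. \textbf{405} (2024), arXiv:2210.10712.

\bibitem{bridgeland} T. Bridgeland, \emph{Riemann-Hilbert problems from Donaldson-Thomas theory}, Invent. Math. \textbf{216} (2019). Numbering as in arXiv:1611.03697.

\bibitem{ck} A. Connes and D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann-Hilbert problem II}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem{ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, Tome II}, Publ. Math. Orsay, 1981.

\bibitem{fgs} S.~A. Filippini, M. Garcia-Fernandez and J. Stoppa, \emph{Stability data, irregular connections and tropical curves}, Selecta Math. \textbf{23} (2017), arXiv:1403.7404.

\bibitem{gmn} D. Gaiotto, G.~W. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. \textbf{299} (2010), arXiv:0807.4723.

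\bibitem{js} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{ksAn} M. Kontsevich and Y. Soibelman, \emph{Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. \textbf{112} (2022). Numbering as in arXiv:2005.10651.

\bibitem{menous} F. Menous, \emph{On the stability of some groups of formal diffeomorphisms by the Birkhoff decomposition}, Adv. Math. \textbf{216} (2007).

\end{thebibliography}

\end{document}
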